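# The asymptotics of Pach's selection constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach's selection theorem says that any $d+1$ sets of $N$ points in $\mathbb R^d$ have subsets of size at least $c_dN$ whose rainbow simplices all share a point. The best known bounds were $2^{-O(d^2\log d)}\le c_d\le e^{-(1/2-o(1))d\log d}$. We close this gap and prove that
$$c_d=\left(\frac{e+o(1)}{2\pi d}\right)^{d/2}.$$
We also show that the regular simplex maximizes the smallest solid angle of a $d$-simplex up to a factor $\sqrt e+o(1)$.

## 1. Introduction

Let $P=(P_1,\dots,P_{d+1})$ be a tuple of $N$-point subsets of $\mathbb R^d$. Call nonempty subsets $Q_i\subseteq P_i$ a *selection* if some point lies in $\operatorname{conv}\{q_1,\dots,q_{d+1}\}$ for every choice of $q_i\in Q_i$. Let $c(P)$ be the largest value of $\min_i|Q_i|/N$ over all selections. *Pach's selection constant* is $c_d=\inf_{N,P}c(P)$.

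### Previous results

Pach [Pa] proved that $c_d>0$, with a triply exponentially small bound. Karasev, Kynčl, Paták, Patáková and Tancer [KKPPT] proved
$$2^{-2^{d^2+3d}}\le c_d\le e^{-(1/2-o(1))d\log d}.$$
Fox, Pach and Suk [FPS] improved the lower bound to $c_d\ge 2^{-O(d^2\log d)}$. To our knowledge these were the best bounds, so the order of magnitude of $\log c_d$ was open.

The upper bound comes from solid angles, normalized so that the whole space has angle $1$. Let $\rho_d$ be the solid angle at a vertex of the regular $d$-simplex. Rogers [Ro] showed that
$$\rho_d\sim\frac{\sqrt d}{\sqrt2\,e}\left(\frac e{2\pi d}\right)^{d/2}.\tag{1}$$
It is asked in [KKPPT] whether every $d$-simplex has a solid angle at most $\rho_d$. The bound proved there exceeds $\rho_d$ by a factor $(\Theta(\log d))^{d/2}$. Akopyan and Karasev [AK] gave a positive answer for $d=3$, and for simplices close to the regular one when $d=4$.

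### New results

**Theorem 1.** As $d\to\infty$,
$$e^{-o(d)}\rho_d\le c_d\le(2\sqrt e+o(1))\,\rho_d .$$
In particular, $\displaystyle\lim_{d\to\infty}\sqrt d\;c_d^{1/d}=\sqrt{e/(2\pi)}$.

Write $\omega_k$ for the volume of the unit ball in $\mathbb R^k$. Stirling's formula gives
$$k!\,\omega_k\sim\sqrt2\,(2\pi k/e)^{k/2}.\tag{2}$$

**Theorem 2.** For $d\ge1$, put
$$\beta_d=\frac{d^{d/2}}{(d+1)^{(d-1)/2}\,d!\,\omega_d}.$$
The geometric mean of the $d+1$ solid angles of any $d$-simplex is at most $\beta_d$. Moreover, $c_d\le2\beta_d$.

By (1) and (2), $\beta_d\sim\sqrt e\,\rho_d$. So Theorem 2 gives the upper bound in Theorem 1, and it answers the solid-angle question up to a constant factor. The exact form of that question remains open. Our proof gives no rate for the $o(d)$ term in Theorem 1.

### Method

Our method has a feature in common with the proof of the depth Carathéodory theorem of Fabila-Monroy and Huemer [FH]. Containment in a simplex can be read off from rays. Points may therefore be slid along their rays onto a convenient hyperplane, and a single good transversal can then be enlarged to a product of large sets. In [FH] this is done by induction on the dimension and the same-type lemma [BV]. That paper notes the resemblance to Pach's theorem but does not study its constant.

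We project only once, from the origin of $\mathbb R^{d+1}$ onto a *random* hyperplane. The large sets are cut out by reflected copies of one simplex in that hyperplane. A change of variables shows that the copies containing a suitably chosen random transversal are unlikely to have small measure. This already gives $c_d\ge d^{-d/2}e^{-O(d)}$ (Section 3). Section 4 obtains the sharp exponential factor, and Section 5 proves Theorem 2.

## 2. Tools

Throughout, $n=d+1$, logarithms are natural and balls are closed. For vectors $(a_i)_{i\in I}$, let $\operatorname{vol}(a_I)$ be the $|I|$-dimensional volume of the parallelepiped they span. If all $|a_i|\le1$, deleting vectors cannot decrease this volume.

We use four known results.

**(F) Forster [Fo].** Suppose $m\ge n$ and every $n$ of $v_1,\dots,v_m\in\mathbb R^n$ are linearly independent. Then there is an invertible matrix $A$ such that the vectors $y_j=Av_j/|Av_j|$ satisfy $\sum_jy_jy_j^{\mathsf T}=\frac mn\mathrm{Id}$.

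**(B) Borell [Bo].** There are absolute constants $C,c>0$ such that, for $\xi$ uniform on a compact convex set, any seminorm, and any $t>0$,
$$\mathbb P\big(\|\xi\|>t\,(\mathbb E\|\xi\|^2)^{1/2}\big)\le Ce^{-ct}.$$

**(C) Chen [Ch, (2.15)].** If $K_1,\dots,K_n\subset\mathbb R^n$ are compact sets of positive volume, then
$$\max_{z_i\in K_i}|\det(z_1,\dots,z_n)|\ge\prod_i(|K_i|/\omega_n)^{1/n}.$$
That is, centred balls minimize the left side among sets of given volumes.

**(AO) Anari and Oveis Gharan [AO, Theorem 1.1].** Let $p,q$ be multilinear real stable polynomials in $m$ variables, with nonnegative coefficients $p_B,q_B$ for $B\subseteq[m]$. For every $\alpha\in[0,1]^m$, with $0^0=1$,
$$\sum_Bp_Bq_B\ge\prod_j(1-\alpha_j)^{1-\alpha_j}\;\inf_{y,z>0}\frac{p(y)q(z)}{\prod_j(y_jz_j/\alpha_j)^{\alpha_j}}.$$
We need only two standard examples of real stable polynomials: $\det(\sum_j y_jA_j)$ with the $A_j$ positive semidefinite, and products of linear forms with nonnegative coefficients.

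Part (i) of the next lemma is the Ball–Barthe inequality. Part (ii) is a relative of Gurvits's bound for mixed discriminants [Gu].

**Lemma 3.** Let $v_1,\dots,v_m$ span $\mathbb R^n$. Put $A=\sum_jv_jv_j^{\mathsf T}$ and $\alpha_j=v_j^{\mathsf T}A^{-1}v_j$, and let $w_1,\dots,w_m>0$.

(i) We have $\det\big(\sum_jw_jv_jv_j^{\mathsf T}\big)\ge\det A\cdot\prod_jw_j^{\alpha_j}$.

(ii) Suppose $[m]$ is partitioned into $n$ colour classes, and the $\alpha_j$ sum to $1$ on each class. Then, summing over the sets $B$ with one element of each colour,
$$\sum_B\det(v_B)^2\prod_{j\in B}w_j\ge\det A\cdot\prod_jw_j^{\alpha_j}(1-\alpha_j)^{1-\alpha_j}.$$

*Proof.* We may discard zero vectors and assume $A=\mathrm{Id}$. By Cauchy–Binet, the left side of (i) is $\sum_{|B|=n}\det(v_B)^2\prod_{j\in B}w_j$. The numbers $\det(v_B)^2$ sum to $1$. Those with $j\in B$ sum to $1-\det(\mathrm{Id}-v_jv_j^{\mathsf T})=\alpha_j$. So (i) is the weighted AM–GM inequality.

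For (ii), apply (AO) to
$$p(y)=\det\Big(\sum_jy_jw_jv_jv_j^{\mathsf T}\Big),\qquad q(z)=\prod_{i=1}^n\ \sum_{j\text{ of colour }i}z_j .$$
By (i), $p(y)\ge\prod_j(w_jy_j)^{\alpha_j}$. By AM–GM, $q(z)\ge\prod_j(z_j/\alpha_j)^{\alpha_j}$. ∎

We will combine (ii) with the inequality $(1-\alpha)^{1-\alpha}\ge e^{-\alpha}$ for $\alpha\in[0,1]$.

## 3. Projection onto a random hyperplane

### 3.1 Reflected simplices

For $X=(x_1,\dots,x_n)$ with $x_j\in\mathbb R^n$, let $\Delta=\operatorname{conv}\{x_1,\dots,x_n\}$ and $\bar x=\frac1n\sum_jx_j$. Define
$$C_i(X)=\{y:\ ry\in\bar x+x_i-\Delta\ \text{ for some }r>0\}.$$
If $X$ is a basis, then $y\in C_i(X)$ means that the ray through $y$ meets the hyperplane of $\Delta$ inside a certain reflected copy of $\Delta$. These cones are a projective variant of the corner regions of [KKPPT].

**Lemma 4.** If $y_i\in C_i(X)$ for all $i$, then $\bar x$ is a nonnegative combination of $y_1,\dots,y_n$.

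*Proof.* Write $r_iy_i=\bar x+x_i-\sum_jT_{ij}x_j$, where $r_i>0$ and $T$ is a stochastic matrix. Let $\pi$ be a probability vector with $\pi T=\pi$. Then $\sum_i\pi_ir_iy_i=\bar x$. ∎

A *balanced system* is a tuple $(\mu_1,\dots,\mu_n)$, where each $\mu_i$ is the uniform probability measure on $N$ unit vectors spanning $\mathbb R^n$, and
$$\sum_i\Sigma_i=\mathrm{Id},\qquad\text{where }\Sigma_i=\int yy^{\mathsf T}\,d\mu_i(y).$$
Each $\Sigma_i$ is positive definite and has trace $1$. We will prove the following, with an $o(n)$ term that depends only on $n$.

**Theorem 5.** Every balanced system has a basis $X$ such that $\mu_i(C_i(X))\ge e^{-o(n)}/(n!\,\omega_n)$ for all $i$.

*Theorem 5 implies the lower bound in Theorem 1.* A finite family of simplices with empty intersection keeps this property under small perturbations of the vertices. Hence a sufficiently small perturbation does not increase $c(P)$. So we may assume that the $nN$ points are distinct and in general position. If $N<n$, singletons give $c(P)>1/n$, which suffices. Assume $N\ge n$.

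Apply (F) to all the vectors $(x,1)$ with $x\in\bigcup_i P_i$. Their normalized images form a balanced system. Take $X$ from Theorem 5, and let $Q_i$ consist of the points of $P_i$ whose images lie in $C_i(X)$.

By Lemma 4, the nonzero vector $A^{-1}\bar x$ is a nonnegative combination of $(q_1,1),\dots,(q_n,1)$ for every choice of $q_i\in Q_i$. It is therefore a positive multiple of some $(p,1)$, and $p$ lies in all the corresponding simplices. Finally, $1/(n!\,\omega_n)=\Theta(\rho_d/d)$ by (1) and (2). ∎

### 3.2 The change of variables

We identify an $n$-tuple of vectors with the matrix having them as rows.

**Proposition 6.** Let $n$ be sufficiently large and put $\tau=n^{-1/5}$. For each $i\in[n]$, let $\nu_i$ be a finitely supported probability measure on $\mathbb R^n$. Suppose its support lies in $B(0,M)$ and also in some ball of radius $b_i$. Suppose that
$$m=\int|\det Y|\,d\nu_1(y_1)\cdots d\nu_n(y_n)>0.$$
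Then there is a basis $X$ such that, for all $i$,
$$\nu_i(C_i(X))\ge g_i:=\frac{e^{-6\tau n}\,m}{n!\,\omega_n\,(b_i+\tau M)^n}.$$

*Proof.* Choose the following independently:

- a matrix $Y$ with law $m^{-1}|\det Y|\,d\nu_1\cdots d\nu_n$;
- rows $T_1,\dots,T_n$, each uniform on the simplex of probability vectors in $\mathbb R^n$;
- numbers $r_1,\dots,r_n$, each uniform on $[1-1/n,1]$.

Put $F_{ij}=T_{ij}-1/n$ and $\Lambda=\operatorname{diag}(r_i)$. When the operator norm $\|F\|$ is less than $1$, put $G=(\mathrm{Id}-F)^{-1}$ and $X=G\Lambda Y$. Then $X$ is a basis and
$$r_iy_i=x_i-\sum_jF_{ij}x_j=\bar x+x_i-\sum_jT_{ij}x_j.\tag{3}$$
In particular, $y_i\in C_i(X)$.

*Step 1: $X$ is close to $Y$.* Let $\mathcal G$ be the event that $\|F\|\le\tau$ and $|x_i-y_i|\le\tau M$ for all $i$. We claim that $\mathbb P(\mathcal G)=1-o(1)$, uniformly in the measures.

The rows $F_i$ are independent and centred. The nonzero eigenvalues of their covariance matrix equal $1/(n(n+1))\le n^{-2}$. Hence
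$$\mathbb E|F_i|^2\le\frac1n,\qquad \mathbb E\big[|F_i\Lambda Y|^2\mid\Lambda,Y\big]\le\frac{M^2}n,\qquad \mathbb E\langle F_i,F_j\rangle^2\le n^{-3}\quad(i\ne j).$$
By (B), a union bound and Markov's inequality, with probability $1-o(1)$ we have
$$\max_i|F_i|=O\Big(\frac{\log n}{\sqrt n}\Big),\qquad\max_i|F_i\Lambda Y|=O\Big(\frac{M\log n}{\sqrt n}\Big),\qquad\sum_{i\ne j}\langle F_i,F_j\rangle^2\le\frac{\log n}n .$$
Since $\|F\|^4\le\sum_{i,j}\langle F_i,F_j\rangle^2$, these bounds give $\|F\|=O(n^{-1/4}\log n)$. Now use $G=\mathrm{Id}+F+F^2G$ and $\|\Lambda Y\|\le M\sqrt n$ to get
$$|x_i-y_i|\le\frac Mn+|F_i\Lambda Y|+|F_i|\,\|F\|\,\|G\|\,M\sqrt n=O(Mn^{-1/4}\log^2n).$$
This proves the claim.

*Step 2: the Jacobian.* Fix $i$, and fix data $\xi=(y_j,T_j,r_j)_{j\ne i}$ compatible with $\mathcal G$. The matrix obtained from $\mathrm{Id}-F$ by deleting row and column $i$ is invertible. So the equations (3) for the indices other than $i$ express $X$ as a function $X_\xi(x_i)$ of its $i$-th row. Crucially, this function does not depend on $y_i$.

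Now fix $y_i$ too, with $\det Y\ne0$. On the domain where $\|F\|<1$, consider the smooth map
$$\big(r_i,(T_{ij})_{j\ne i}\big)\longmapsto x_i\in\mathbb R^n .$$
It is injective. Indeed, $x_i$ determines the basis $X$. By (3), the coordinates of $r_iy_i$ in this basis sum to $1$. This determines $r_i$, and then (3) determines $T_i$.

Differentiating $(\mathrm{Id}-F)X=\Lambda Y$ gives
$$dx_i=G_{ii}\Big(y_i\,dr_i+\sum_{j\ne i}(x_j-x_i)\,dT_{ij}\Big).$$
Since $r_iy_i=x_i-\sum_{j\ne i}F_{ij}(x_j-x_i)$, the absolute Jacobian is
$$\frac{|G_{ii}|^n\,|\det X|}{r_i}=|G_{ii}|^n\,|\det G|\,|\det Y|\prod_{j\ne i}r_j .$$
On $\mathcal G$ we have $\|G-\mathrm{Id}\|\le2\tau$. There the Jacobian is at least
$$e^{-1}(1-2\tau)^{2n}|\det Y|\ge e^{-5\tau n}|\det Y|.$$

*Step 3: cones of small measure are unlikely.* Let $\mathcal B_i$ be the event that $\mathcal G$ holds and $\nu_i(C_i(X))<g_i$. On $\mathcal G$, the point $x_i$ lies in a fixed ball $B_i'$ of radius $b_i+\tau M$. Write $C(x)=C_i(X_\xi(x))$.

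The vector $(r_i,(T_{ij})_{j\ne i})$ has density $n\cdot(n-1)!=n!$. By Step 2,
$$|\det Y|\;\mathbb P(\mathcal B_i\mid\xi,y_i)\le n!\,e^{5\tau n}\int_{B_i'}\mathbf 1\{y_i\in C(x)\}\,\mathbf 1\{\nu_i(C(x))<g_i\}\,dx .$$
Integrate this against $d\nu_i(y_i)$. For each $x$, the integrand on the right becomes at most $g_i$. Next integrate against $\prod_{j\ne i}d\nu_j(y_j)$ and the laws of the remaining $T_j,r_j$, and divide by $m$. We obtain
$$\mathbb P(\mathcal B_i)\le m^{-1}\,n!\,e^{5\tau n}\,g_i\,|B_i'|=e^{-\tau n}.$$
Since $ne^{-\tau n}\to0$, some outcome lies in $\mathcal G$ and in none of the $\mathcal B_i$. ∎

### 3.3 Patches

Fix a balanced system and put $\varepsilon=n^{-1/20}$. From now on, $Y$ has independent rows $y_i\sim\mu_i$.

A *patch* of colour $i$ is a ball $B_i$ of radius $\varrho_i\in\{\varepsilon,1\}$ whose *weight* $\lambda_i=\mu_i(B_i)^{1/n}/\varrho_i$ is at least $1/2$. The *trivial patch* $B(0,1)$ has weight $1$. Define
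$$W=\max\ \Big(\prod_i\lambda_i\Big)\,\mathbb E\big[\,|\det Y|\ \big|\ y_i\in B_i\text{ for all }i\,\big],$$
where the maximum is over all choices of one patch of each colour. Only finitely many values occur.

**Lemma 7.** There is a basis $X$ with $\mu_i(C_i(X))\ge e^{-O(n^{9/10})}\,W/(n!\,\omega_n)$ for all $i$.

*Proof.* Take patches attaining $W$. Let $\nu_i$ be the law of $\lambda_iy_i$ conditioned on $y_i\in B_i$. Proposition 6 applies with $m=W$, $M=1/\varepsilon$ and $b_i=\lambda_i\varrho_i\ge\varepsilon/2$.

The set $C_i(X)$ is a cone and $\mu_i(B_i)=b_i^n$. Therefore
$$\mu_i(C_i(X))\ge b_i^n\,\nu_i(C_i(X))\ge\frac{e^{-6\tau n}\,W}{n!\,\omega_n\,(1+2\tau/\varepsilon^2)^n}.$$
Finally, $\tau/\varepsilon^2=n^{-1/10}$. ∎

It remains to bound $W$ from below. Let $\zeta_i$ be $y_i$ plus an independent uniform point of $B(0,\varepsilon)$. Put
$$\lambda_i(z)=\frac{\mu_i(B(z,\varepsilon))^{1/n}}{\varepsilon},\qquad h_i=\mathbb E\log^+\lambda_i(\zeta_i),$$
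where $\log^+=\max(\log,0)$. Then $\zeta_i$ has density $\lambda_i(z)^n/\omega_n$. Given $\zeta_i=z$, the law of $y_i$ is $\mu_i$ conditioned on $B(z,\varepsilon)$.

**Lemma 8.** $W\ge\exp\big(-2n+\sum_ih_i\big)$.

*Proof.* Let $Z=\mathbb E\big[|\det Y|\prod_i\max(1,\lambda_i(\zeta_i))\big]$. Bound $\max(1,\lambda)$ by $1+\lambda\mathbf 1\{\lambda\ge1\}$ and expand the product. Each of the $2^n$ terms is at most $W$: condition on the $\zeta_i$ that occur in it, and use trivial patches for the other colours. Thus $Z\le2^nW$.

Put $w_i(y)=\mathbb E[\max(1,\lambda_i(\zeta_i))\mid y_i=y]$. By Jensen's inequality, $\mathbb E\log w_i(y_i)\ge h_i$. Apply Lemma 3(ii) to the vectors $y/\sqrt N$ with $y\in\operatorname{supp}\mu_i$, $i\in[n]$. Here $A=\mathrm{Id}$ and every $\alpha_j$ equals $1/N$. Since $|\det Y|\le1$, we get
$$Z\ge\mathbb E\Big[(\det Y)^2\prod_iw_i(y_i)\Big]\ge\exp\Big(-n+\sum_ih_i\Big).\qquad∎$$

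Since $h_i\ge0$, Lemmas 7 and 8 already give $c_d\ge d^{-d/2}e^{-O(d)}$.

## 4. The sharp lower bound

By Lemma 7, Theorem 5 follows if $W\ge e^{-o(n)}$ uniformly over balanced systems. Suppose this fails. Then there are $\eta>0$ and a sequence of balanced systems, with $n\to\infty$, such that
$$W\le e^{-\eta n}.\tag{4}$$
All asymptotic notation in this section refers to this sequence, and we freely pass to subsequences. By Lemma 8,
$$\sum_ih_i\le2n.\tag{5}$$

We will use (C) to find patches for all but $o(n)$ colours whose centroids span a large volume. We then complete them to a full transversal, losing only a factor $e^{o(n)}$. This will contradict (4).

### 4.1 Two preliminary lemmas

**Lemma 9.** For each $n$ in the sequence, let $f_n$ be a real function on the subsets of a finite set, with $|f_n|\le Cn$. Along a subsequence there are sets $R_n$ of size $o(n)$ such that
$$f_n(S_n)\le f_n(R_n)+o(n)$$
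for every sequence of sets $S_n$ of size $o(n)$.

*Proof.* Let
$$\phi=\inf_{x>0}\ \limsup_n\ \frac1n\max_{|S|\le xn}f_n(S).$$
For each $k$, choose $n_k>n_{k-1}$ and a set $R_{n_k}$ with $|R_{n_k}|\le n_k/k$ and $f_{n_k}(R_{n_k})\ge(\phi-1/k)n_k$. If $|S_n|=o(n)$, then $\limsup f_n(S_n)/n\le\phi$. ∎

Let $\Pi_U$ denote orthogonal projection onto a subspace $U$.

**Lemma 10.** For every $\kappa\in(0,1)$ there is $c\in(0,1)$ such that the following holds for all large $n$. If $S\subseteq[n]$ has $|S|\ge\kappa n$ and $\dim U\ge\kappa n$, then
$$\sum_{i\in S}\operatorname{tr}(\Pi_U\Sigma_i)\ge cn.$$

*Proof.* Put $L=e^{8/\kappa}$ and $\sigma=(6L)^{-1/\kappa}$. By (5), at least $\kappa n/2$ indices $i\in S$ have $h_i\le4/\kappa$. Fix such an $i$. By Markov's inequality, $\lambda_i(\zeta_i)\le L$ with probability at least $1/2$.

The product of the unit balls of $U$ and $U^\perp$ lies in $B(0,\sqrt2)$. So the set $\{z:|z|\le2,\ |\Pi_Uz|\le\sigma\}$ has volume at most $3^n\sigma^{\kappa n}\omega_n$. The formula for the density of $\zeta_i$ then gives
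$$\mathbb P\big(\lambda_i(\zeta_i)\le L,\ |\Pi_U\zeta_i|\le\sigma\big)\le(3L)^n\sigma^{\kappa n}=2^{-n}.$$
Hence, for large $n$, we have $|\Pi_Uy_i|\ge\sigma-\varepsilon\ge\sigma/2$ with probability at least $1/4$. It follows that $\operatorname{tr}(\Pi_U\Sigma_i)\ge\sigma^2/16$. Take $c=\kappa\sigma^2/32$. ∎

### 4.2 Patches for almost all colours

By Markov's inequality, $\mathbb P(\lambda_i(\zeta_i)>e^{2h_i})\le1/2$. Since $|\zeta_i|\le1+\varepsilon$, we also have
$$\mathbb P(\lambda_i(\zeta_i)<1/2)\le\big((1+\varepsilon)/2\big)^n\le1/4.$$
So with probability at least $1/4$, the number $\lambda_i(\zeta_i)$ lies in $[1/2,\min(e^{2h_i},1/\varepsilon)]$.

Cover this range by at most $n^2$ intervals $[\ell,2^{1/n}\ell]$ whose left endpoints lie in it. One of them has probability at least $1/(4n^2)$; call its left endpoint $\ell_i$. Then $1/2\le\ell_i\le e^{2h_i}$, and the compact set $K_i=\{z:\lambda_i(z)\ge\ell_i\}$ satisfies
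$$|K_i|\ge\frac{\omega_n}{8n^2\ell_i^n}.$$

By (5), $\sum_i\log^+\ell_i\le4n$. Apply Lemma 9 to $f(S)=\sum_{i\in S}\log^+\ell_i$, and let $R$ be the resulting set of size $o(n)$. Comparing $R\cup S$ with $R$ shows that
$$\prod_{i\in S\setminus R}\ell_i\le e^{o(n)}\qquad\text{whenever }|S|=o(n).\tag{6}$$

Write $R^c=[n]\setminus R$. Apply (C) to the sets $K_i$ for $i\in R^c$ and to unit balls for $i\in R$. This gives points $z_i\in K_i$, for $i\in R^c$, with
$$\operatorname{vol}(z_{R^c})\ge\frac1{8n^2}\prod_{i\in R^c}\ell_i^{-1}\ge e^{-O(n)}.$$

Let $a_i=\mathbb E[y_i\mid y_i\in B(z_i,\varepsilon)]$. Then $|a_i|\le1$ and $|a_i-z_i|\le\varepsilon$. Expanding the exterior product of the $z_i$ gives
$$\operatorname{vol}(z_{R^c})\le\sum_{S\subseteq R^c}\varepsilon^{|S|}\operatorname{vol}(a_{R^c\setminus S}).$$
Hence some $S_0\subseteq R^c$ satisfies
$$\varepsilon^{|S_0|/2}\operatorname{vol}(a_{R^c\setminus S_0})\ge(1+\sqrt\varepsilon)^{-n}\operatorname{vol}(z_{R^c}).$$
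The volume on the left is at most $1$, the right side is at least $e^{-O(n)}$, and $\varepsilon\to0$. So $|S_0|=o(n)$.

Apply Lemma 9 again, to $f(S)=\log\operatorname{vol}(a_{R^c\setminus(S_0\cup S)})$, and delete the resulting $o(n)$ indices. We are left with a set $I\subseteq R^c$ of size $n-o(n)$. The number $V=\operatorname{vol}(a_I)$ satisfies
$$V\ge e^{-o(n)}\prod_{i\in R^c}\ell_i^{-1}\ge e^{-O(n)},\tag{7}$$
and
$$\operatorname{vol}(a_{I\setminus S})\le e^{o(n)}V\qquad\text{whenever }|S|=o(n).\tag{8}$$
From now on, set $a_i=0$ for $i\notin I$.

### 4.3 A capacity estimate

For $\delta\in(0,1)$ and $t\in(0,\infty)^n$, put
$$H(t)=\sum_it_i\,(a_ia_i^{\mathsf T}+\delta\Sigma_i),\qquad\operatorname{Cap}_\delta=\inf_t\frac{\det H(t)}{t_1\cdots t_n}.$$
The infimum is attained. Indeed, the ratio is invariant under scaling $t$, and $\det H$ is positive on the closed simplex $\{t\ge0:\sum_i t_i=1\}$.

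**Lemma 11.** For each fixed $\delta$, we have $\operatorname{Cap}_\delta\ge e^{-o(n)}V^2$.

*Proof.* Fix $\kappa\in(0,1/3)$. Let $k=\lceil\kappa n\rceil$ and take $c$ from Lemma 10. Given $t$, relabel the colours so that $t_1\ge\dots\ge t_n$.

Let $s_1\ge\dots\ge s_n$ be the eigenvalues of $H(t)$. Let $\theta_1\ge\dots\ge\theta_n$ be those of $\sum_it_i\Sigma_i$, with orthonormal eigenvectors $v_l$. Then $s_l\ge\delta\theta_l$. Also $\theta_l=\sum_i(v_l^{\mathsf T}\Sigma_iv_l)\,t_i$, and the matrix $(v_l^{\mathsf T}\Sigma_iv_l)_{l,i}$ is doubly stochastic. We bound three ranges of eigenvalues.

*The largest $k$.* The vector $\theta$ is majorized by $t$, and the elementary symmetric polynomial $e_k$ is Schur-concave. Hence $\binom nk\theta_1\cdots\theta_k\ge e_k(\theta)\ge e_k(t)\ge t_1\cdots t_k$. So
$$\prod_{l\le k}s_l\ge\delta^k\binom nk^{-1}\prod_{l\le k}t_l.\tag{9}$$

*The smallest $k$.* By concavity of the logarithm, $\sum_{l>n-k}\log\theta_l\ge\sum_ip_i\log t_i$ for some $p_i\in[0,1]$ with $\sum_ip_i=k$. So
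$$\prod_{l>n-k}s_l\ge\delta^k\prod_{l>n-k}t_l.\tag{10}$$

*The middle range.* Apply Lemma 10 with $S=[k]$ and $U=\operatorname{span}\{v_l:l>n-k\}$. It gives $n\theta_{n-k}\ge\sum_{l>n-k}\theta_l\ge cn\,t_k$. So
$$s_l\ge\delta c\,t_k\qquad\text{for }l\le n-k.\tag{11}$$

Let $J=I\cap[n-k]$, $j=|J|$ and $u=n-k-j$. Then $u\le n-|I|=o(n)$, and $j>k$ for large $n$. Consider the matrix
$$\sum_{i\in J}\min(t_i,t_k)\,a_ia_i^{\mathsf T}\preceq H(t).$$
The product of its $j$ nonzero eigenvalues is
$$\operatorname{vol}(a_J)^2\prod_{i\in J}\min(t_i,t_k)\ge V^2\,t_k^{\,k-u}\prod_{k<l\le n-k}t_l .$$
Its trace is at most $nt_k$, so the product of its $k$ largest eigenvalues is at most $(nt_k/k)^k$. Dividing gives a lower bound for $\prod_{k<l\le j}s_l$. Use (11) for the $u$ indices $j<l\le n-k$. The powers of $t_k$ cancel, and we get
$$\prod_{k<l\le n-k}s_l\ge V^2\,(k/n)^k\,(\delta c)^u\prod_{k<l\le n-k}t_l.\tag{12}$$

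Multiplying (9), (10) and (12) gives
$$\operatorname{Cap}_\delta\ge V^2\,\delta^{2k}\binom nk^{-1}(k/n)^k(\delta c)^{n-|I|}.$$
Thus $\liminf_n\frac1n\log(\operatorname{Cap}_\delta/V^2)\ge\kappa\log(\delta^2\kappa^2/e)$. Let $\kappa\to0$. ∎

### 4.4 Completing the transversal

By Lemma 11, we may choose $\delta=\delta_n\to0$ so slowly that $\operatorname{Cap}_\delta\ge e^{-o(n)}V^2$ still holds. Let $t$ attain $\operatorname{Cap}_\delta$.

We apply Lemma 3 to the family whose $i$-th colour class consists of
$$\sqrt{t_i}\,a_i\qquad\text{and}\qquad\sqrt{t_i\delta/N}\;y\quad(y\in\operatorname{supp}\mu_i).$$
Here $A=H(t)$. The numbers $\alpha_j$ of colour $i$ sum to $t_i\,\partial_i\log\det H(t)$, which equals $1$ because $t$ is a minimizer. Write $1-\gamma_i$ for the number $\alpha_j$ belonging to $\sqrt{t_i}\,a_i$. The other $\alpha_j$ of colour $i$ then sum to $\gamma_i$. Let $\gamma=\frac1n\sum_i\gamma_i$.

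First use Lemma 3(i), with weight $1/t_i$ on $\sqrt{t_i}\,a_i$ and weight $1/(\delta t_i)$ on the other vectors of colour $i$. This gives
$$\operatorname{Cap}_\delta\cdot\delta^{-\gamma n}\le\det\Big(\mathrm{Id}+\sum_ia_ia_i^{\mathsf T}\Big)\le2^n,$$
where the last step holds because the trace is at most $2n$. Since $\operatorname{Cap}_\delta\ge e^{-O(n)}$ and $\delta\to0$, it follows that $\gamma\to0$.

For $S\subseteq[n]$, let $Y^S$ be the matrix with rows $y_i$ for $i\in S$ and $a_i$ for $i\notin S$. Use Lemma 3(ii) with weight $1/t_i$ on all of colour $i$, and then the convexity of $x\log x$:
$$\sum_S\delta^{|S|}\,\mathbb E(\det Y^S)^2\ge\operatorname{Cap}_\delta\prod_i\gamma_i^{\gamma_i}e^{-\gamma_i}\ge\operatorname{Cap}_\delta\,(\gamma/e)^{\gamma n}\ge e^{-o(n)}V^2 .$$
Since $\sum_S\delta^{|S|/2}=(1+\sqrt\delta)^n=e^{o(n)}$, some $S$ satisfies
$$\delta^{|S|/2}\,\mathbb E(\det Y^S)^2\ge e^{-o(n)}V^2 .$$

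As $|\det Y^S|\le1$ and $V\ge e^{-O(n)}$, this forces $|S|=o(n)$. Also $[n]\setminus S\subseteq I$, since otherwise $Y^S$ has a zero row. By (8), we always have $|\det Y^S|\le\operatorname{vol}(a_{I\setminus S})\le e^{o(n)}V$. Therefore
$$\mathbb E|\det Y^S|\ge e^{-o(n)}V .$$

Choose the patch $B(z_i,\varepsilon)$ for $i\notin S$; its weight is at least $\ell_i\ge1/2$. Choose the trivial patch for $i\in S$. The function $|\det|$ is convex in each row. So replacing the rows outside $S$ by their conditional means $a_i$ can only decrease the expectation in the definition of $W$. Using (7) and then (6),
$$W\ge\Big(\prod_{i\notin S}\ell_i\Big)\,\mathbb E|\det Y^S|\ge e^{-o(n)}\prod_{i\in S\setminus R}\ell_i^{-1}\ge e^{-o(n)} .$$
This contradicts (4). Theorem 5 follows, and with it the lower bound in Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 Solid angles

Let a $d$-simplex have vertices $v_1,\dots,v_n\in\mathbb R^d$, solid angles $\Omega_1,\dots,\Omega_n$ and volume $D/d!$. Let $\Gamma_i$ be the cone generated by the vectors $v_j-v_i$, $j\ne i$.

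Let $w_i$ maximize $\prod_{j\ne i}\langle w,v_j-v_i\rangle$ over the unit vectors $w$ for which all factors are nonnegative. The maximum is positive. Put $m_{ij}=1/\langle w_i,v_j-v_i\rangle>0$. The Lagrange condition is
$$\sum_{j\ne i}m_{ij}(v_j-v_i)=d\,w_i,\tag{13}$$
where the multiplier $d$ is found by taking the inner product with $w_i$. Moreover,
$$d!\,\omega_d\,\Omega_i=\int_{\Gamma_i}e^{-|x|}\,dx\le\int_{\Gamma_i}e^{-\langle w_i,x\rangle}\,dx=D\prod_{j\ne i}m_{ij}.\tag{14}$$

Let $L$ be the matrix with $L_{ij}=-m_{ij}$ for $i\ne j$ and with zero row sums. Let $\mathcal T_k$ be its minor obtained by deleting row and column $k$. Put $E_k=|\det(w_i)_{i\ne k}|$. By (13), $d\,w_i=-\sum_{j\ne k}L_{ij}(v_j-v_k)$, so
$$d^dE_k=D\,|\mathcal T_k|.\tag{15}$$

By the directed matrix-tree theorem, $\mathcal T_k$ is the sum of $\prod_{i\to j}m_{ij}$ over the $n^{d-1}$ spanning trees on $[n]$, each oriented towards $k$. Apply AM–GM to each of these sums and multiply over $k$. By symmetry, all $n(n-1)$ variables $m_{ij}$ receive the same exponent. The total degree is $n(n-1)$, so that exponent is $1$. Thus
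$$\prod_k\mathcal T_k\ge n^{(d-1)n}\prod_{i\ne j}m_{ij}.\tag{16}$$

By Cauchy–Binet and AM–GM, $\sum_kE_k^2=\det\big(\sum_iw_iw_i^{\mathsf T}\big)\le(n/d)^d$. Hence
$$\Big(\prod_kE_k\Big)^{1/n}\le n^{(d-1)/2}d^{-d/2}.$$
Combining this with (14), (15) and (16) gives
$$d!\,\omega_d\Big(\prod_i\Omega_i\Big)^{1/n}\le\frac{d^d}{n^{d-1}}\Big(\prod_kE_k\Big)^{1/n}\le\frac{d^{d/2}}{n^{(d-1)/2}}.$$
This is the first assertion of Theorem 2.

### 5.2 The bound $c_d\le2\beta_d$

The next lemma is a variant of the separation lemma of [KKPPT].

**Lemma 12.** Let $Q_1,\dots,Q_n$ be a selection with common point $p$. Suppose the $Q_i$ are disjoint, their union is in general position, and $p$ lies on no hyperplane spanned by $d$ points from distinct $Q_i$. Then there are affine functions $u_1,\dots,u_n$ that vanish at $p$, sum to zero and span a $d$-dimensional space, such that $u_j<0$ on $Q_i$ whenever $i\ne j$.

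*Proof.* Translate so that $p=0$. For a transversal $q=(q_1,\dots,q_n)$, let $D_j(q)=(-1)^j\det(q_i)_{i\ne j}$. These numbers are nonzero. They are the coefficients of the linear dependence among the $q_i$, which is unique up to scaling. Since $0\in\operatorname{conv}\{q_i\}$, they all have the same sign. Changing $q_i$ leaves $D_i$ unchanged, so this sign is the same for all transversals.

By multilinearity, $D_j$ does not vanish on $\prod_{i\ne j}\operatorname{conv}Q_i$. Hence $0\notin\operatorname{conv}\bigcup_{i\ne j}Q_i$. So some linear function $u_j$ is negative on $\bigcup_{i\ne j}Q_i$.

Fix a transversal and write $0=\sum_ib_iq_i$ with all $b_i>0$. The matrix $(-b_iu_j(q_i))_{j,i}$ has positive off-diagonal entries and zero row sums. It is the generator of an irreducible Markov chain, so it has rank $d$ and a positive left null vector $\pi$. Thus the $u_j$ span a $d$-dimensional space, and $\sum_j\pi_ju_j$ vanishes at every $q_i$, hence everywhere. Replace $u_j$ by $\pi_ju_j$. ∎

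Let $\sigma$ be the probability measure on $\mathbb R^d$ under which $(x,1)/|(x,1)|$ is uniform on the upper hemisphere of $S^d$. Form each $P_i$ from $N$ independent samples of $\sigma$. Keep $d$ fixed and let $N\to\infty$. Almost surely:

- the points are distinct and in general position;
- no $d+1$ hyperplanes spanned by pairwise disjoint $d$-tuples of the points have a common point, since this would force a nonzero polynomial in the coordinates to vanish;
- $|P_i\cap C|/N\to\sigma(C)$ uniformly over all intersections $C$ of $d$ open halfspaces, by the Vapnik–Chervonenkis theorem.

Take any selection $Q_1,\dots,Q_n$, with common point $p$. We may assume that all $|Q_i|>d$. Choose a maximal family of pairwise disjoint $d$-tuples, each consisting of points from distinct $Q_i$ and spanning a hyperplane through $p$. This family has at most $d$ members. Delete their points. Each $Q_i$ loses at most $d$ points, and Lemma 12 now applies.

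Regard each $u_j$ as a vector in $\mathbb R^n$, so that $u_j(x)=\langle u_j,(x,1)\rangle$. These vectors span $(p,1)^\perp$ and sum to zero. Therefore
$$\{v\in(p,1)^\perp:\ \langle u_j,v\rangle\le1\text{ for all }j\}$$
is a $d$-simplex. Its $i$-th solid angle $\Omega_i$ equals the fraction of $S^d$ on which $\langle u_j,\cdot\rangle<0$ for all $j\ne i$. Restricting to a hemisphere at most doubles this fraction, so
$$\sigma\{x:\ u_j(x)<0\text{ for all }j\ne i\}\le2\Omega_i .$$
This region contains all but at most $d$ points of the original $Q_i$.

By Section 5.1, some $i$ has $\Omega_i\le\beta_d$. For that $i$ we get $|Q_i|\le(2\beta_d+o(1))N$, uniformly over all selections. Hence $c_d\le2\beta_d$. This completes the proofs of Theorems 2 and 1. ∎
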